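\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{On the place of verbal subsets in the hierarchy of formal languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $w$ be a proper group word. We prove that the set $w[G]$ of its values in an acylindrically hyperbolic group $G$ is not the image of any context-free language; in particular, it is not rational. The same holds in every non-trivial free product except the infinite dihedral group, and in many amalgams and HNN extensions. For a free non-abelian group $F$ of finite rank we also find all words $w$ for which the reduced words of $w[F]$ form a multiple context-free language. They are exactly the words with finitely many Wicks forms, and we list them.
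\end{abstract}

\tableofcontents

\section{Introduction}
\label{se:intro}

This paper is about the complexity of the set of values of a group word, regarded as a formal language. There are two main results. The first (Theorem \ref{th:A}) says that a proper verbal subset of an acylindrically hyperbolic group is not the image of a context-free language, however the representatives of its elements are chosen. This covers non-elementary hyperbolic groups, $Out(F_n)$ for $n\ge2$, most mapping class groups, and all non-trivial free products other than $\mathbb Z_2\ast\mathbb Z_2$. The second (Theorem \ref{th:B}) concerns a free non-abelian group of finite rank. It says that the reduced values of $w$ form a multiple context-free language if and only if $w$ is equivalent to a power of one of the words
$$x_1,\qquad [x_1,x_2]\cdots[x_{2g-1},x_{2g}],\qquad x_1^2\cdots x_g^2,$$
or to a product of copies of $x_1x_2$ and $x_2x_1$.

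We write $w[G]$ for the set of values of a word $w$ in a group $G$. Two words are {\em equivalent} if they have the same values in every group, and a word is {\em proper} if it is equivalent neither to $1$ nor to $x_1$. A subset of $G$ is {\em rational} if it is a homomorphic image of a regular language, and {\em algebraic} if it is a homomorphic image of a context-free language (see \cite{Her,Car}). The second class is much larger than the first. For instance, in a finitely generated group the normal closure of any finite set is algebraic.

Myasnikov and Roman'kov \cite{MR} proved that $w[F]$ is not rational when $w$ is proper and $F$ is free non-abelian. They extended this to free products with infinite abelianization in which each factor has an element of infinite order and a Boolean algebra of rational subsets, and to groups with such quotients. Roman'kov \cite{Rom} later studied the question in solvable groups. The proofs in \cite{MR} intersect rational sets, and use the fact that a rational set generates a finitely generated subgroup. Neither tool is available for algebraic sets: the commutator subgroup of a free group of rank two is algebraic.

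The other tool of \cite{MR} comes from the study of verbal width. Rhemtulla \cite{Rhe} counted gaps in reduced forms to prove that proper verbal subgroups of free products other than $\mathbb Z_2\ast\mathbb Z_2$ have infinite width. There are similar results for HNN extensions and amalgams \cite{Bar,Dob}, for hyperbolic groups \cite{MN}, and, by Bestvina, Bromberg and Fujiwara \cite{BBF2}, for all acylindrically hyperbolic groups (see also \cite{AF}). We borrow the counting from \cite{Rhe}, and from \cite{BBF2} the idea of carrying it over to acylindrically hyperbolic groups.

Upper bounds come from the theory of equations. By a theorem of Ciobanu, Diekert and Elder \cite{CDE}, the reduced words of $w[F]$ always form an EDT0L language, hence an indexed and a context-sensitive one; for hyperbolic groups see \cite{CE}. For quadratic words more is known. Wicks \cite{Wic} showed that every commutator arises from one of finitely many forms by a substitution without cancellation, and Edmunds \cite{Edm} and Culler \cite{Cul} did the same for products of commutators and of squares.

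It was asked in \cite{MR} on which levels of the hierarchy of formal languages the verbal subsets of a free group lie. Our results, together with \cite{CDE}, answer this for the classes just mentioned. A proper verbal subset is always EDT0L, is never context-free, and is multiple context-free exactly for the words listed above. The list also turns out to be the complete list of words for which a theorem of Wicks's type holds.

Section \ref{se:pre} collects definitions and facts on words and grammars. In Section \ref{se:codes} we introduce gap codes, construct them, and prove a version of Rhemtulla's criterion. Sections \ref{se:bal} and \ref{se:wicks} contain the key lemmas on algebraic sets and on Wicks forms, respectively. The main results are deduced in Section \ref{se:main}.

\section{Preliminaries}
\label{se:pre}

Let $F(X)$ be the free group on $X=\{x_1,x_2,\ldots\}$ and let $F_r=\langle x_1,\ldots,x_r\rangle$. For $w\in F(X)$ let $e(w)\ge0$ be the greatest common divisor of the exponent sums of the variables in $w$. If $e(w)=1$ then $w[G]=G$ for every $G$, and $w$ is proper if and only if $w\ne1$ and $e(w)\ne1$. Congruence modulo $0$ means equality.

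Two words are equivalent exactly when each is an endomorphic image of the other. An element $w\in F_r$ is a {\em test element} if every endomorphism of $F_r$ that fixes $w$ is an automorphism. Turner \cite{Tur} proved that the test elements are the elements lying in no proper retract. A proper retract of $F_r$ has rank less than $r$, and if it contains $w$, then rewriting $w$ in a basis of the retract gives an equivalent word. So {\em every non-trivial word is equivalent to a test element of some $F_r$}.

A subset of a group $G$ is algebraic if it has the form $\pi(\mathcal L)$, where $T$ is a finite alphabet, $\pi:T^\ast\to G$ is a monoid homomorphism, and $\mathcal L\subseteq T^\ast$ is context-free.

In a {\em multiple context-free grammar} each non-terminal derives tuples of words, with a fixed number of components called its dimension. A rule forms a tuple for $A$ from tuples for $B_1,\ldots,B_n$ ($n\ge0$) by concatenating terminal letters and the components of these tuples, each component being used once. The start symbol has dimension $1$. If all dimensions are at most $k$, the language is called $k$-MCF. For each $k$ the $k$-MCF languages are closed under finite unions and rational transductions, in particular under intersection with regular languages \cite{SMFK}. The $1$-MCF languages are the context-free ones.

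For a word $U$ in $x_1^{\pm1},\ldots,x_n^{\pm1}$ and a finite alphabet $T$, consider the language
\begin{equation}
\label{eq:pattern}
\{U(u_1,\ldots,u_n)\mid u_1,\ldots,u_n\in (T\cup T^{-1})^\ast\},
\end{equation}
where no cancellation is performed. We call its members the {\em instances} of $U$. This language is multiple context-free: for each $i$, one non-terminal builds all the required copies of $u_i$ and $u_i^{-1}$ letter by letter. We say that $w$ {\em has finitely many Wicks forms} if there is a finite set of words, each representing an element of $w[F(X)]$, such that in any free group every reduced word representing a value of $w$ is an instance of one of them.

A {\em linear set} is a set $v_0+\mathbb Nv_1+\cdots+\mathbb Nv_m\subseteq\mathbb N^N$, and $v_1,\ldots,v_m$ are its {\em periods}. For $k=1$ the next lemma goes back to Ginsburg and Spanier \cite{GS}.

\begin{lemma}
\label{le:bounded}
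Let $\mathcal L\subseteq a_1^\ast\cdots a_N^\ast$ be $k$-MCF, where the $a_i$ are distinct letters. Then the set of exponent vectors of $\mathcal L$ is a finite union of linear sets, all of whose periods have at most $2k$ non-zero coordinates.
\end{lemma}

\begin{proof}
Refine the grammar so that each non-terminal records which of its components are empty, and the first and last letters of the others. Discard the non-terminals that occur in no complete derivation. A {\em pump} is a part of a derivation tree leading from a non-terminal $A$ to the same $A$. Parikh's argument \cite{Par} depends only on derivation trees. It presents the set of exponent vectors as a finite union of linear sets whose periods count the letters inserted by pumps.

Suppose that a pump for $A$ inserts a letter $a_i$ which is not among the at most $2k$ letters recorded by $A$. After one application of the pump, some component contains $a_i$ but begins and ends with other letters. This component contains all the letters $a_i$ of any word in $a_1^\ast\cdots a_N^\ast$ in which it occurs. But applying the pump again and completing the derivation gives a word of $\mathcal L$ with an $a_i$ outside this component, a contradiction.
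\end{proof}

\section{Gap codes and Rhemtulla's criterion}
\label{se:codes}

Let $Y$ be an infinite set and $\Sigma=Y\cup Y^{-1}$. Words in $\Sigma^\ast$ need not be reduced, and $u^{-1}$ denotes the formal inverse of $u$. A {\em gap code} on a group $G$ is a map $\theta:G\to\Sigma^\ast$ with the following properties, for some integer $D\ge1$.
\begin{itemize}
\item[(C1)] $\theta(g^{-1})=\theta(g)^{-1}$ for all $g\in G$.
\item[(C2)] For all $g,h\in G$ there are factorizations in $\Sigma^\ast$
$$\theta(g)=\alpha c_1\beta,\qquad \theta(h)=\beta^{-1}c_2\gamma,\qquad \theta(gh)=\alpha c_3\gamma$$
with $|c_1|,|c_2|,|c_3|\le D$.
\item[(C3)] For every finite $Z\subseteq Y$ and every $k\ge1$ there is $g\in G$ such that $\theta(g)$ is a product of $k$ distinct letters of $Y\setminus Z$.
\end{itemize}
A gap code on a quotient of $G$ gives one on $G$ by composition.

\begin{example}
\label{ex:free}
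Let $F$ be free with a basis containing distinct letters $a,b$, and let $Y=\{y_1,y_2,\ldots\}$. In the reduced form of $g\in F$ replace each maximal power $b^{\pm n}$, $n\ge1$, by $y_n^{\pm1}$ and erase all other letters. This is a gap code with $D=1$.
\end{example}

\begin{lemma}
\label{le:numeric}
Suppose that to each $g\in G$ there is assigned a finite sequence $\lambda(g)$ of real numbers, so that (C1) and (C2) hold with reversal in place of inversion. Suppose also that for each $k$ the values of $\lambda$ include strictly increasing sequences of length $k$ with arbitrarily large first term. Then $G$ has a gap code.
\end{lemma}

\begin{proof}
Let $Y$ consist of symbols $y(r,s)$ with $r<s$. Put $y(s,r)=y(r,s)^{-1}$, and let $y(r,r)$ be the empty word. If $\lambda(g)=(r_1,\ldots,r_n)$, put $\theta(g)=y(r_1,r_2)\cdots y(r_{n-1},r_n)$. Then (C1)--(C3) hold, with $D$ increased by one.
\end{proof}

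\begin{lemma}
\label{le:trees}
The following groups have gap codes:
\begin{itemize}
\item[1)] amalgams $A\ast_CB$ with $|C\backslash A/C|\ge3$ and $B\ne C$;
\item[2)] HNN extensions in which both associated subgroups are proper subgroups of the base.
\end{itemize}
\end{lemma}

\begin{proof}
Write $g$ in reduced form. In case 1) list the double cosets $CaC$ of its syllables $a\in A\setminus C$. In case 2) list the exponents $\pm1$ of the successive occurrences of the stable letter. The list depends only on $g$. Let $\lambda(g)$ be the sequence of lengths of the maximal constant runs in the list.

Passing to $g^{-1}$ reverses the list and inverts its entries, so it reverses $\lambda(g)$. When two reduced forms are multiplied, a terminal part of the first cancels an initial part of the second, and at most one pair of syllables merges. So (C2) holds for the lists, and hence for $\lambda$. In both cases there are two symbols such that every finite sequence of them is the list of some element. Thus every finite sequence of positive integers is a value of $\lambda$, and Lemma \ref{le:numeric} applies.
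\end{proof}

Recall that a group is {\em acylindrically hyperbolic} if it has a non-elementary acylindrical action on a hyperbolic space \cite{Osin}.

\begin{lemma}
\label{le:ah}
Every acylindrically hyperbolic group $G$ has a gap code.
\end{lemma}

\begin{proof}
Choose a loxodromic WPD element $f\in G$. Let $\mathbb P$ be the set of parallel classes of translates of an orbit of $\langle f\rangle$, and let $O$ be the class of that orbit. The group $G$ acts transitively on $\mathbb P$, $|\mathbb P|>1$, and $fO=O$. The nearest point projections satisfy the projection axioms \cite[Theorem H]{BBF1}. By \cite[Theorem 4.1]{BBFS}, a uniformly bounded change of the projection distances gives $G$-invariant numbers $d_Q(P,R)=d_Q(R,P)$, defined for $P,R\ne Q$, which satisfy the strong projection axioms. Since $f$ is loxodromic, $d_O(P,f^nR)\to\infty$ as $n\to\infty$ for all $P,R\ne O$.

Fix a sufficiently large $K$. The {\em standard path} $[P,R]$ is a finite sequence without repetitions which starts at $P$, ends at $R$, and whose interior vertices are the $Q$ with $d_Q(P,R)>K$. We use the following facts from \cite{BBFS}.
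\begin{itemize}
\item[(a)] Translates, reverses and segments of standard paths are standard paths (Lemmas 2.1 and 2.2, Proposition 2.3, Corollary 2.5).
\item[(b)] At most two vertices of $[P,R]$ lie outside $[P,Q]\cup[Q,R]$ (Lemma 3.6).
\item[(c)] If consecutive terms of $P_0,\ldots,P_n$ are distinct and $d_{P_i}(P_{i-1},P_{i+1})>K$ for $0<i<n$, then the $P_i$ lie on $[P_0,P_n]$ in this order (Lemma 2.4).
\end{itemize}
If $[O,gO]=(P_0,\ldots,P_n)$, let $\lambda(g)$ be the sequence of the numbers $d_{P_i}(P_{i-1},P_{i+1})$, $0<i<n$. By (a), $\lambda(g^{-1})$ is the reverse of $\lambda(g)$.

Consider the triangle of standard paths with corners $O,gO,ghO$. By (a), the common vertices of two sides form a common initial segment starting at their corner. If some vertex lies on all three sides, the triangle is a tripod. Otherwise, by (b), each side consists of two such segments and at most two vertices between them. Each entry of $\lambda$ depends only on three consecutive vertices, so (C2) holds for $\lambda$ with $D=4$.

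By (a) and transitivity there is $b\in G$ such that $[O,bO]$ has exactly two vertices. Given $k$, choose $n_1,\ldots,n_k$ so that the numbers $r_j=d_O(b^{-1}O,f^{n_j}bO)$ increase strictly and $r_1>K$ is as large as we wish. Put $P_0=O$ and $P_{j+1}=bf^{n_1}\cdots bf^{n_j}bO$ for $0\le j\le k$. Then $d_{P_j}(P_{j-1},P_{j+1})=r_j$, and each pair $(P_j,P_{j+1})$ is a translate of $(O,bO)$. By (c) and (a), the sequence $(P_0,\ldots,P_{k+1})$ is a standard path. Hence $(r_1,\ldots,r_k)$ is a value of $\lambda$, and Lemma \ref{le:numeric} applies.
\end{proof}

Until the end of Section \ref{se:bal}, $G$ is a group with a gap code $\theta$. We measure its elements in two ways.

For an element $u$ of the free group $F(Y)$ let $\kappa(u)$ be the least size of a set $Z\subseteq Y$ whose normal closure contains $u$. Then $\rho(u,v)=\kappa(uv^{-1})$ is a bi-invariant metric on $F(Y)$. We apply $\kappa$ and $\rho$ to words of $\Sigma^\ast$ through their images in $F(Y)$. By (C2),
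\begin{equation}
\label{eq:qh}
\rho(\theta(gh),\theta(g)\theta(h))\le3D.
\end{equation}
Hence for every non-trivial word $v\in F_r$ and all $g_1,\ldots,g_r\in G$,
\begin{equation}
\label{eq:qw}
\rho\bigl(\theta(v(g_1,\ldots,g_r)),\,v(\theta(g_1),\ldots,\theta(g_r))\bigr)\le3D|v|.
\end{equation}

\begin{lemma}
\label{le:unbounded}
For every non-trivial word $v$ the function $\kappa\circ\theta$ is unbounded on $v[G]$.
\end{lemma}

\begin{proof}
Let $v\in F_r$. By (C3) there are $g_1,\ldots,g_r$ with $\theta(g_i)=y_{i1}\cdots y_{ik}$, where all $rk$ letters are distinct. A set of fewer than $k$ letters misses $\{y_{1j},\ldots,y_{rj}\}$ for some $j$. Killing all the letters except these $r$ sends $v(\theta(g_1),\ldots,\theta(g_r))$ to $v(y_{1j},\ldots,y_{rj})\ne1$. So $\kappa(v(\theta(g_1),\ldots,\theta(g_r)))\ge k$, and (\ref{eq:qw}) completes the proof.
\end{proof}

For a non-empty word $W\in\Sigma^\ast$ let $\phi_W(u)$ be the number of occurrences of $W$ in $u$ minus the number of occurrences of $W^{-1}$. Put $\phi_W(g)=\phi_W(\theta(g))$ for $g\in G$. A finite family $\mathcal W$ of non-empty words is {\em sparse} if, in every word, each position is covered by occurrences of $W^{\pm1}$ for at most two members $W\in\mathcal W$. In particular, $\phi_W(g)=0$ for all but at most $2|\theta(g)|$ members of a sparse family.

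A set $L\subseteq G$ is {\em $e$-balanced} if there is a number $K$ such that, for every $g\in L$ and every sparse family $\mathcal W$, we have $\phi_W(g)\equiv0\pmod e$ for all but at most $K$ members of $\mathcal W$. The following lemma is our form of Rhemtulla's criterion.

\begin{lemma}
\label{le:rhe}
For $g,h\in G$ the equality $\phi_W(gh)=\phi_W(g)+\phi_W(h)$ fails for at most $6D$ members of a sparse family. Consequently $w[G]$ is $e(w)$-balanced for every non-trivial word $w$.
\end{lemma}

\begin{proof}
Let $|c|\le D$. An occurrence in $ucu'$ that lies neither in $u$ nor in $u'$ covers a letter of $c$ or, if $c$ is empty, the last letter of $u$. So $\phi_W(ucu')=\phi_W(u)+\phi_W(u')$ with at most $2D$ exceptions. Apply this to the three factorizations in (C2), and use $\phi_W(\beta^{-1})=-\phi_W(\beta)$. This proves the first claim. It follows that, with at most $6D|w|$ exceptions, $\phi_W(w(g_1,\ldots,g_r))=\sum t_i\phi_W(g_i)$, where the $t_i$ are the exponent sums of $w$.
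\end{proof}

\section{Balanced algebraic sets}
\label{se:bal}

We show that $\kappa\circ\theta$ is bounded on every $e$-balanced algebraic set, provided $e\ne1$. Put $\|g\|=|\theta(g)|$. Since $\|gh\|\le\|g\|+\|h\|+D$, the limit $\tau(g)=\lim_{n\to\infty}\|g^n\|/n$ exists.

\begin{lemma}
\label{le:powers}
Let $g\in G$.
\begin{itemize}
\item[1)] If $\tau(g)=0$ then $\kappa(\theta(g))\le2D$.
\item[2)] If $\tau(g)>0$ then there are a number $C$ and a finite set $Z\subseteq Y$ such that, for all large $n$, all letters of $\theta(g^n)$ other than the first $C$ and the last $C$ belong to $Z^{\pm1}$.
\end{itemize}
\end{lemma}

\begin{proof}
1) Let $k$ be the length of the longest common prefix of $\theta(g)$ and $\theta(g)^{-1}$. If $\|g\|\le2k+2D$ then $\theta(g)=ucu^{-1}$ with $|c|\le2D$, and we are done. Suppose that $\|g\|>2k+2D$. We show by induction that $\theta(g^n)$ ends with the last $k+1$ letters of $\theta(g)$. If this holds for $n$, then in (C2) for the product $g^n\cdot g$ we have $|\beta|\le k$. So $|\gamma|>k+D$ and $|\alpha|\ge\|g^n\|-k-D$. This gives the claim for $n+1$, and also $\|g^{n+1}\|>\|g^n\|$. Hence $\tau(g)\ge1$, a contradiction.

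2) Put $C=\|g\|+D$, and consider only $n$ beyond which $\|g^n\|\ge3C$. Let $u=\theta(g^n)$, $u'=\theta(g^{n+1})$ and $d=|u'|-|u|$. Property (C2) for $g^n\cdot g$ and for $g\cdot g^n$ shows that $|d|\le C$ and that the letters of these words satisfy
$$u_i=u'_i\quad(i\le|u|-C),\qquad u_i=u'_{i+d}\quad(i>C).$$
Call the positions $C<i\le|u|-C$ the middle of $u$. If $d\ne0$, the middle has period $|d|$. If $d=0$ then $u=u'$, and we pass to the next $n$; as $\|g^n\|\to\infty$, we eventually reach $d\ne0$. So the middle always has a period at most $C$, and all its letters occur among the first $2C$ letters of $u$. These $2C$ letters do not depend on $n$.
\end{proof}

Let $s\in G$ with $\tau(s)>0$, and let $C,Z$ satisfy the conclusion of Lemma \ref{le:powers} for $s$. Call a letter {\em visible} if it is not in $Z^{\pm1}$, and let $\mu(u)$ be the number of visible letters in $u$. A {\em gap} of a word is a subword which has no visible letters and has a visible letter immediately on each side. Put $B=6C+4D+2$.

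\begin{lemma}
\label{le:test}
Fix $l\ge1$ and $p\in G$ with $\mu(\theta(p))>B$, and put
$$p_n=p\,s^n\,p\,s^{2n}\,p\cdots s^{ln}\,p.$$
For large $n$ there is a factorization $\theta(p_n)=m_0z_1m_1\cdots z_lm_l$ in which the $z_i$ are gaps, $|z_i|=i\tau(s)n+o(n)$ and $|m_i|=O(1)$ as $n\to\infty$, and
$$\mu(m_i)\ge\mu(\theta(p))-B,\qquad \rho(m_i,\theta(p))\le|Z|+2B.$$
\end{lemma}

\begin{proof}
Write $\theta(p)=umu'$ with $\mu(u)=\mu(u')=2C+D+1$; then $\mu(m)>0$. We multiply out $p_n$ from left to right, using (C2) at each step.

Suppose that the current code ends with $mu'$, and multiply by $s^{in}$. Since $\mu(\theta(s^{in}))\le2C$, we have $\mu(c_1\beta)\le2C+D$. So $c_1\beta$ is a suffix of $u'$, and at most $\|p\|+D$ initial letters of $\theta(s^{in})$ are lost. Now multiply by $p$. Here $|c_1\beta|\le\|p\|+D$, so for large $n$ the word $c_1\beta$ lies in what remains of $\theta(s^{in})$. Hence $\mu(\beta^{-1}c_2)\le2C+D$, the word $\beta^{-1}c_2$ is a prefix of $u$, and the new code again ends with $mu'$.

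Thus all $l+1$ copies of $m$ survive. Between two consecutive copies stand a prefix of $u'$, at most $D$ letters, the word $\theta(s^{in})$ with $O(1)$ letters removed from its ends, at most $D$ letters, and a suffix of $u$. Let $z_i$ be the gap containing the central letter of this copy of $\theta(s^{in})$. Each remaining piece $m_i$ has bounded length and contains a copy of $m$ and at most $B$ further visible letters. The word $\theta(p)$ also contains $m$ and at most $B$ further visible letters. Both inequalities follow.
\end{proof}

\begin{lemma}
\label{le:monoid}
Let $e\ne1$, and let $M$ be a submonoid of $G\times G$ such that $\{pq^{-1}\mid(p,q)\in M\}$ is $e$-balanced. Then $\rho(\theta(p),\theta(q))$ is bounded for $(p,q)\in M$.
\end{lemma}

\begin{proof}
By Lemma \ref{le:rhe} there is an integer $K$ such that, for $(p,q)\in M$, the congruence $\phi_W(p)\equiv\phi_W(q)\pmod e$ fails for at most $K$ members of any sparse family. Put $l=2K+2$.

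Suppose that $(s,t),(p,q)\in M$, with $\tau(s)>0$ and $\mu(\theta(p))>B$, where $C,Z,B$ are chosen for $s$ as above. Factorize $\theta(p_n)$ as in Lemma \ref{le:test}, and put $q_n=q\,t^n\,q\cdots t^{ln}\,q$. Then $(p_n,q_n)\in M$. For $1\le j\le K+1$ let $W_j$ be the subword $z_{2j-1}m_{2j-1}z_{2j}$ of $\theta(p_n)$ together with the visible letter on each side.

\medskip
{\em Claim.} For large $n$, one of the words $W_j^{\pm1}$ occurs in $\theta(q_n)$.
\medskip

Call a gap {\em long} if its length is at least $\sqrt n$. For large $n$ the long gaps of $\theta(p_n)$ are $z_1,\ldots,z_l$, and their lengths increase strictly. An occurrence of $W_j^{\pm1}$ in any word contains exactly two long gaps of that word, and the length of either of them determines $j$. If the occurrence covers a given position, then it contains the last long gap starting at or before this position, or the first one starting after it. So the family $\{W_j\}$ is sparse. Moreover, $W_j$ occurs once in $\theta(p_n)$ and $W_j^{-1}$ does not occur, so $\phi_{W_j}(p_n)=1$. Hence $\phi_{W_j}(q_n)\equiv1\pmod e$ for some $j$. Since $e\ne1$, this number is not zero, which proves the claim.

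\medskip
Case 1. Some $(s,t)\in M$ has $\tau(s)>0$ and $\tau(t)>0$. Fix this pair, and choose $C,Z$ to serve for both $s$ and $t$. Let $(p,q)\in M$. By symmetry we may assume that $\mu(\theta(p))\ge\mu(\theta(q))$. Put
$$B'=(l+1)B+2l(C+D).$$
If $\mu(\theta(p))\le B+B'$, then $\rho(\theta(p),\theta(q))\le|Z|+2(B+B')$.

Otherwise, the claim and Lemma \ref{le:test} give $\mu(\theta(q_n))>B'$ for large $n$. On the other hand, (C2) gives $\mu(\theta(q_n))\le(l+1)\mu(\theta(q))+2l(C+D)$. So $\mu(\theta(q))>B$, and Lemma \ref{le:test} yields a factorization $\theta(q_n)=m'_0z'_1m'_1\cdots z'_lm'_l$. The occurrence provided by the claim contains two consecutive long gaps $z'_i,z'_{i+1}$. As $|z'_i|<|z'_{i+1}|$, it is an occurrence of $W_j$ and not of $W_j^{-1}$. Therefore $m_{2j-1}=m'_i$, and $\rho(\theta(p),\theta(q))\le2|Z|+4B$.

\medskip
Case 2. There is no such pair. We show that $\kappa(\theta(p))$ is bounded on $M$; by symmetry so is $\kappa(\theta(q))$. If $\tau(p)=0$ for all $(p,q)\in M$, this follows from Lemma \ref{le:powers}. Otherwise fix $(s,t)\in M$ with $\tau(s)>0$ and $\tau(t)=0$. For any $(p,q)\in M$ we then have $\|q_n\|=o(n)$. If $\mu(\theta(p))>B$, this contradicts the claim, because $|W_j|\ge\tau(s)n$ for large $n$. Hence $\kappa(\theta(p))\le|Z|+B$.
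\end{proof}

\begin{lemma}
\label{le:algebraic}
If $e\ne1$ and $L\subseteq G$ is algebraic and $e$-balanced, then $\kappa\circ\theta$ is bounded on $L$.
\end{lemma}

\begin{proof}
Let $L=\pi(\mathcal L)\ne\emptyset$, and take a context-free grammar for $\mathcal L$ in which every non-terminal occurs in a complete derivation. For a non-terminal $A$ put
$$M_A=\{(\pi(u),\pi(v)^{-1})\mid A\Rightarrow^\ast uAv,\ \ u,v\text{ terminal words}\}.$$
This is a submonoid of $G\times G$. There are fixed elements $f,g,h\in G$ such that $fpgq^{-1}h\in L$ for all $(p,q)\in M_A$. By Lemma \ref{le:rhe}, $\phi_W(fpgq^{-1}h)=\phi_W(pq^{-1})$ for all but a uniformly bounded number of members of a sparse family. So Lemma \ref{le:monoid} applies to $M_A$. By (\ref{eq:qh}) and the bi-invariance of $\rho$, there is a constant $E$ such that
\begin{equation}
\label{eq:pump}
\kappa(\theta(pg'q^{-1}))\le\kappa(\theta(g'))+E
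\end{equation}
for all $A$, all $(p,q)\in M_A$ and all $g'\in G$.

We prove by induction on $j$ that $\kappa\circ\theta$ is bounded on the values of derivation trees, with any root, that contain at most $j$ distinct non-terminals. Let $A$ be the root of such a tree, and take an occurrence of $A$ with no $A$ below it. The value of the tree is $pg'q^{-1}$, where $(p,q)\in M_A$ and $g'$ is the value at this occurrence. The element $g'$ is a product of boundedly many factors, each of which is the image of a terminal letter or the value of a tree with at most $j-1$ distinct non-terminals. So (\ref{eq:qh}) and (\ref{eq:pump}) give the inductive step. There are finitely many non-terminals, and the lemma follows.
\end{proof}

\section{Wicks forms and trivalent graphs}
\label{se:wicks}

In this section $F$ is a free non-abelian group with a fixed finite basis, and $R(w)$ is the language of reduced words representing the elements of $w[F]$. By a {\em surface word} we mean $[x_1,x_2]\cdots[x_{2g-1},x_{2g}]$ or $x_1^2\cdots x_g^2$, where $g\ge1$. In two variables we write $x,y$ for $x_1,x_2$.

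\begin{lemma}
\label{le:forms}
Let $w$ be a positive power of $x$ or of a surface word, or a product of copies of $xy$ and $yx$. Then $w$ has finitely many Wicks forms.
\end{lemma}

\begin{proof}
It is enough to find finitely many words $U$ representing values of $w$ such that every value of $w$ in a free group is conjugate to a cyclically reduced instance of some $U$. Indeed, replace each variable of $U$ by a product of two new ones, take all cyclic shifts, and conjugate them by one more variable. The resulting words are Wicks forms.

For $w=x$ take $U=x$. For surface words the existence of such a finite set is the theorem of Edmunds and Culler \cite{Edm,Cul}; see \cite[Section 2]{CoE}. If the words $U$ serve for $w$, then the words $U^n$ serve for $w^n$.

Now let $w=P(xy,yx)$ with $P$ positive. The values of $w$ are the elements $P(u,u')$ with $u$ conjugate to $u'$. We claim that the cyclically reduced forms of the two values
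$$P(ab,\,cbac^{-1}),\qquad P(aba^{-1}c,\,caba^{-1})$$
suffice, where $a,b,c$ are variables. Let $u\ne1$, and consider the oriented axes of $u$ and $u'$ in the Cayley tree.

Suppose first that the axes cross no edge in opposite directions. Let $c$ be the label of a shortest path, possibly empty, from the first axis to the second. Conjugate so that this path starts at $1$. Then $u=ab$ and $u'=cbac^{-1}$ for some words $a,b$ with $ab$ cyclically reduced. If $c$ is not empty, the only cancellation in the cyclic word $P(u,u')$ is that of $c^{-1}c$ between adjacent copies of $u'$. If $c$ is empty there is no cancellation, by the assumption on the axes.

Suppose now that the axes cross their intersection, which contains an edge, in opposite directions. Both axes are labelled by the same periodic reduced word. In a reduced word, occurrences of a non-empty word and of its inverse can neither overlap nor abut. Hence the intersection is a finite segment. Let $a$ be its label along the first axis, and conjugate so that it starts at $1$. By the same observation $u=aba^{-1}c$ and $u'=caba^{-1}$ as cyclically reduced words, with $b,c$ non-empty. The axes diverge at both ends of the segment, which means that $bb$ and $cc$ are reduced. So the only cancellation in the cyclic word $P(u,u')$ is that of $a^{-1}a$ in the products $u'u$.
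\end{proof}

The rest of the section is devoted to the converse. The substitution used in the next proof is modelled on Merzlyakov's \cite{Mer}.

\begin{lemma}
\label{le:mult}
Suppose that $R(w)$ is $k$-MCF. Let $U=x_{t_1}^{\varepsilon_1}\cdots x_{t_l}^{\varepsilon_l}$, $\varepsilon_i=\pm1$, be a reduced word in $w[F(X)]$. Then there is a word $U'=z_1^{\varepsilon_1}\cdots z_l^{\varepsilon_l}$, with the $z_i$ in a basis of a free group, such that $U'$ is a value of $w$, each basis element appears at most $2k$ times among the $z_i$, and $z_i=z_{i'}$ implies $t_i=t_{i'}$.
\end{lemma}

\begin{proof}
Let $a,b$ and $\theta$ be as in Example \ref{ex:free}, and put $N=3|w|+1$. For an $l\times N$ array $\mathbf n=(n_{ij})$ of positive integers put
$$g(\mathbf n)=\prod_{i=1}^l\bigl(a^{t_i}\,b^{n_{i1}}a\,b^{n_{i2}}a\cdots a\,b^{n_{iN}}\,a^{t_i}\bigr)^{\varepsilon_i}.$$
Since $U$ is reduced, the reduced form of $g(\mathbf n)$ consists of the powers $b^{\varepsilon_in_{ij}}$ alternating with non-trivial powers of $a$ that do not depend on $\mathbf n$. Applying a rational transduction to $R(w)$ and then Lemma \ref{le:bounded}, we see that $\Lambda=\{\mathbf n\mid g(\mathbf n)\in w[F]\}$ is a finite union of linear sets whose periods have at most $2k$ non-zero coordinates.

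Let $V\subseteq\mathbb Q^{l\times N}$ be the subspace given by $n_{ij}=n_{i'j}$ for $t_i=t_{i'}$. If $\mathbf n$ is a positive integer point of $V$, then $g(\mathbf n)$ is a homomorphic image of $U$, so $\mathbf n\in\Lambda$. These points are not covered by finitely many proper affine subspaces of $V$. Hence the affine hull of one of our linear sets, say $\Lambda_0$, contains $V$.

Choose $\mathbf n\in\Lambda_0$ at which two coordinates agree only if they agree on all of $\Lambda_0$. Such coordinates also agree on $V$, so $n_{ij}=n_{i'j'}$ implies $j=j'$ and $t_i=t_{i'}$. They agree on every period of $\Lambda_0$ as well. No coordinate is constant on $V$, so each is non-zero on some period. It follows that no number appears more than $2k$ times in $\mathbf n$.

By (\ref{eq:qw}), $\theta(g(\mathbf n))$ becomes a value of $w$ after at most $N-1$ letters are killed. The $N$ sets $Y_j=\{y_{n_{ij}}\mid1\le i\le l\}$ are disjoint, so one of them contains none of these letters. Killing all the letters outside this $Y_j$ turns $\theta(g(\mathbf n))$ into the required word, with $z_i=y_{n_{ij}}$.
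\end{proof}

A {\em direction} at a vertex of a graph is an oriented edge starting there, and a {\em turn} is an unordered pair of distinct directions at one vertex. A cyclically reduced closed path {\em takes} the turn $\{\bar h,h'\}$ each time the edge $h$ is cyclically followed by $h'$. A {\em model} of $w\in F_r$ is a pair $(\Gamma,c)$, where $\Gamma$ is a finite connected trivalent graph and $c$ is a cyclically reduced closed path which takes every turn of $\Gamma$ and corresponds to $w$ under some isomorphism $F_r\to\pi_1(\Gamma)$. Its {\em length} is $|c|$. The next two lemmas use the familiar link between folds and cut vertices of Whitehead graphs; compare \cite{St2,Wil}.

\begin{lemma}
\label{le:length}
If $w\in F_r$ is a test element and $R(w)$ is $k$-MCF, then every model of $w$ has length at most $2k(3r-3)$.
\end{lemma}

\begin{proof}
Let $(\Gamma,c)$ be a model. The graph $\Gamma$ has $3r-3$ edges, and we show that $c$ crosses each at most $2k$ times. Regard the edges as variables. Then $c$ spells a reduced word $U\in w[F(X)]$. Take $U'$ from Lemma \ref{le:mult}. It is a value of $w$ in a subgroup of rank at most $r$. Let $\Delta_0$ be the Stallings graph \cite{St1} of this subgroup, and $c_0$ the closed path in it labelled by $U'$.

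Let $\Delta$ be the graph traced out by $c_0$ and $c$ simultaneously. Its vertices are the pairs ($i$-th vertex of $c_0$, $i$-th vertex of $c$), and its edges are defined in the same way. It carries a closed path $c'$ which projects to $c_0$ and to $c$, and crosses each edge at least once and at most $2k$ times. An edge of $c_0$ determines, through its label, the corresponding edge of $c$. So $\Delta\to\Delta_0$ is injective on edges, and therefore identifies $\pi_1(\Delta)$ with a free factor of $\pi_1(\Delta_0)$. Thus $\pi_1(\Delta)$ has rank at most $r$, and retracting onto it shows that $c'$ is a value of $w$ in $\pi_1(\Delta)$.

We obtain homomorphisms $F_r\to\pi_1(\Delta)\to\pi_1(\Gamma)\cong F_r$ whose composite fixes $w$, and so is an automorphism. The second homomorphism is onto, hence an isomorphism by the bound on the rank. As $\Delta\to\Gamma$ is also onto, it is a composite of folds, each of which identifies two edges with the same initial vertex and distinct terminal vertices \cite{St1}.

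Suppose that there is at least one fold. Let $v_1,v_2$ be the vertices identified by the last one, and $v\in\Gamma$ their image. Let $T_i$ be the set of directions at $v$ that come from $v_i$. Then $|T_1\cap T_2|=1$. The path visits both $v_1$ and $v_2$, and $c$ is cyclically reduced, so $|T_i|\ge2$. Hence $|T_1|=|T_2|=2$, and $c$ takes only two turns at $v$, a contradiction. So $\Delta\to\Gamma$ is an isomorphism.
\end{proof}

\begin{lemma}
\label{le:exist}
If $r\ge2$ and $w\in F_r$ lies in no proper free factor, then $w$ has a model.
\end{lemma}

\begin{proof}
The Whitehead graph of a closed path at a vertex has the directions as vertices and the turns taken as edges. Represent $w$ on a rose, using a basis in which its cyclic length is least. By Whitehead's lemma \cite{Whi,St2} the Whitehead graph is $2$-connected, that is, connected and without cut vertices. We split vertices, keeping all Whitehead graphs $2$-connected.

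Let $\Omega$ be the Whitehead graph at a vertex of degree at least four. It has an edge $AB$ with $\Omega-\{A,B\}$ connected. Indeed, fix $A$. If $\Omega-A$ has no cut vertex, take any neighbour $B$ of $A$. Otherwise take an end block of $\Omega-A$. Since $\Omega$ is $2$-connected, $A$ has a neighbour $B$ in this block other than its cut vertex.

Move $A$ and $B$ to a new vertex, joined to the old one by a new edge. Each of $A,B$ has a neighbour in $\Omega-\{A,B\}$, so all three turns at the new vertex are taken. At the old vertex we get $\Omega$ with $AB$ contracted, which is $2$-connected. The process ends with a trivalent graph whose Whitehead graphs are triangles.
\end{proof}

Call a positive cyclic word in $x,y$ {\em admissible} if it contains both $xx$ and $yy$. An admissible word $u$ has a model of length at least $|u|$ on the {\em dumbbell}, the graph made of two loops $x,y$ joined by an edge.

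\begin{lemma}
\label{le:two}
Let $u$ be admissible, and suppose that the admissible words in its $Aut(F_2)$-orbit have bounded length. Then a cyclic shift of $u$ is a product of copies of $xy$ and $yx$.
\end{lemma}

\begin{proof}
Let $\mathcal A$ be the set of these admissible words. For a member of $\mathcal A$ let $n_x,n_y$ be the numbers of letters $x,y$, and $K_x,K_y\ge2$ the lengths of the longest runs of each. Write it as $\prod_{i=1}^{n_y}x^{k_i}y$, so that $\min k_i=0$ and $\max k_i=K_x$. The automorphism $x\mapsto x^{-1}$, $y\mapsto x^{K_x}y$ replaces each $k_i$ by $K_x-k_i$. This {\em $x$-move} gives another member of $\mathcal A$, with $n_x$ replaced by $K_xn_y-n_x$. The $y$-move is defined symmetrically.

If $n_x<n_y$, the $x$-move makes $n_x>n_y$, then the $y$-move makes $n_y>n_x$, and so on, with lengths tending to infinity. The case $n_x>n_y$ is symmetric. So $n_x=n_y$ throughout $\mathcal A$, and this forces $K_x=K_y=2$ throughout $\mathcal A$.

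Suppose that a power of some member of $\mathcal A$ contains $x(xy)^jxx$ or $y(yx)^jyy$. Take $j$ least, and assume by symmetry that the first word occurs. Since $K_x=2$, we have $j\ge1$ and the occurrence extends to $yx^2y(xy)^{j-1}x^2y$. The $x$-move turns this into $y(yx)^{j-1}yy$, contrary to the choice of $j$. Hence the occurrences of $xx$ and $yy$ alternate around $u$. Cutting $u$ in the middle of each of them divides it into powers of $xy$ and of $yx$.
\end{proof}

\begin{lemma}
\label{le:class}
Let $r\ge2$ and let $w\in F_r$ lie in no proper free factor. If the models of $w$ have bounded length, then an automorphism of $F_r$ takes $w$ to a positive power of a surface word or to a product of copies of $xy$ and $yx$.
\end{lemma}

\begin{proof}
By Lemma \ref{le:exist} there is a model $(\Gamma,c)$ of greatest length. For an edge $h$ let $n(h)$ be the number of times $c$ crosses it, in either sense. For a direction $h$ let $o(h)$ be the number of times $c$ takes the turn formed by the other two directions at the same vertex. Put $\delta(h)=n(h)-o(h)-o(\bar h)$. The path crosses $|c|$ edges and takes $|c|$ turns, so, summing over unoriented edges,
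\begin{equation}
\label{eq:sum}
\sum_h\delta(h)=0.
\end{equation}

{\em Step 1. Edges that are not loops.} Let $h$ be such an edge, with the other directions $A,B$ at one end and $C,D$ at the other. Collapse $h$, and let $[AB],[AC],\ldots$ count the turns taken at the resulting vertex. All turns of $\Gamma$ are taken. So $[AB],[CD]>0$ and, after interchanging $C$ and $D$ if necessary, $[AC],[BD]>0$. Split the vertex again by an edge $h'$ that separates $A,C$ from $B,D$. The four inequalities show that the result is a model. We have
\begin{align*}
n(h)&=[AC]+[BD]+[AD]+[BC],\\
n(h')&=[AB]+[CD]+[AD]+[BC],
\end{align*}
and $n(h')\le n(h)$ by maximality. Therefore
\begin{equation}
\label{eq:flip}
\delta(h)=n(h)-[AB]-[CD]\ge[AD]+[BC]\ge0.
\end{equation}

{\em Step 2. Passages.} Let $\ell$ be a loop. Its {\em stem} is the other edge $s$ at its vertex, oriented towards $\ell$. Let $C,D$ be the other two directions at the initial vertex of $s$. Between arriving at this vertex through $C$ or $D$ and next leaving through $C$ or $D$, the path follows the reduced form of $s\ell^k\bar s$ for some $k\in\mathbb Z$. Call this a {\em passage} with exponent $k$. Its length is $|k|+2$ if $k\ne0$, and $0$ otherwise. A passage that uses both $C$ and $D$ is a {\em through} passage, and we read its exponent from $C$ to $D$. Any other passage {\em returns} to $C$ or to $D$, and has $k\ne0$. Since the turn $\{C,D\}$ is taken, there is a through passage with exponent $0$.

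We claim that there cannot be both a passage returning to $C$ and a passage returning to $D$. Suppose that there are. Replace $s\cup\ell$ by a cycle of length two, with $C$ attached at one vertex and $D$ at the other. For each $j\in\mathbb Z$ there is a homotopy equivalence to the new graph under which a returning passage with exponent $k$ runs $k$ times round the cycle, and a through passage runs $k+j+\frac12$ times round it. The two returning passages together take all six turns at the two new vertices. So we get models whose lengths tend to infinity with $j$, a contradiction.

The turns $\{C,s\}$ and $\{D,s\}$ are both taken. By the claim, some through passage must have non-zero exponent.

\medskip
{\em Step 3. The dumbbell.} Suppose that two loops $x,y$ have the same stem. Then $\Gamma$ is the dumbbell, and $c$ is given by a cyclic word in $x^{\pm1},y^{\pm1}$. If both $y$ and $y^{-1}$ occurred, the loop $x$ would have returning passages of both kinds. The same applies to $x$ and $x^{-1}$. So, after reorienting the loops, the word is positive. It is admissible because all turns are taken, and Lemma \ref{le:two} gives the result. From now on we assume that distinct loops have distinct stems.

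\medskip
{\em Step 4. A loop and its stem.} In the notation of Step 2, let $m_0$ be the number of passages with exponent $0$ and $m_1$ the number of the others. Summing over the latter, we have
$$\delta(\ell)=\sum(|k|-2),\qquad \delta(s)=2m_1-m_0-\sum(|k|-1).$$
Hence $\delta(\ell)+\delta(s)=m_1-m_0$.

Let $K\ne0$ be an exponent of a through passage with $|K|$ greatest. Sliding $D$ round the loop is a homotopy equivalence, and we use it to subtract $K$ from the exponents of all through passages, leaving the rest of the path unchanged. The result is a model. Indeed, a through passage of former exponent $K$ takes the turn $\{C,D\}$. One of former exponent $0$ takes the four turns that involve $s$, and also $\{\ell,\bar\ell\}$ if $|K|\ge2$. If $|K|=1$, the last turn was taken by a returning passage, and still is.

Each of the $m_0$ empty passages gains $|K|+2$ in length. Each of the other $m_1$ passages loses at most $|K|+2$, with equality only for through passages of exponent $K$. By maximality,
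\begin{equation}
\label{eq:loop}
\delta(\ell)+\delta(s)=m_1-m_0\ge0,
\end{equation}
with equality only if all non-empty passages are through passages of exponent $K$.

\medskip
{\em Step 5. Conclusion.} By (\ref{eq:sum}), (\ref{eq:flip}) and (\ref{eq:loop}), we have $\delta(h)=0$ for each edge that is neither a loop nor a stem, and equality in (\ref{eq:loop}) for each loop. The turn $\{\ell,\bar\ell\}$ is taken, so $|K|\ge2$ and $\delta(\ell)=m_1(|K|-2)\ge0$. Since also $\delta(s)\ge0$, we get $|K|=2$ and $\delta(s)=0$. Thus $[AD]=[BC]=0$ for every edge that is not a loop, and every visit to a loop goes round it exactly twice.

It follows that, in the cyclic paths $c$ and $c^{-1}$, any two consecutive edges determine the next one, by a rule common to both paths. Write $c=c_0^n$, where $n\ge1$ and $c_0$ is not a proper power. If $c_0$ took a turn twice, it would equal a proper cyclic shift of itself or a cyclic shift of its inverse. Both are impossible, so $c_0$ takes each turn exactly once. Attaching a disc to $\Gamma$ along $c_0$ therefore gives a closed surface. Removing a smaller open disc leaves a surface which deformation retracts to $\Gamma$ and has boundary homotopic to $c_0$. By the classification of surfaces, $c_0$ is a surface word in a suitable basis of $\pi_1(\Gamma)$.
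\end{proof}

\section{Acylindrically hyperbolic groups and free groups}
\label{se:main}

\begin{theorem}
\label{th:A}
Suppose that a group $G$ has a quotient of one of the following kinds:
\begin{itemize}
\item[1)] an acylindrically hyperbolic group;
\item[2)] an amalgam $A\ast_CB$ with $|C\backslash A/C|\ge3$ and $B\ne C$;
\item[3)] an HNN extension in which both associated subgroups are proper subgroups of the base.
\end{itemize}
Let $w$ be a proper word. Then $w[G]$ is not algebraic, and in particular not rational. More generally, if $v$ is any non-trivial word, there is no algebraic set $L$ with $v[G]\subseteq L\subseteq w[G]$.
\end{theorem}

\begin{proof}
By Lemmas \ref{le:trees} and \ref{le:ah}, $G$ has a gap code $\theta$. Let $L\subseteq w[G]$ be algebraic. It is $e(w)$-balanced by Lemma \ref{le:rhe}, and $e(w)\ne1$. So $\kappa\circ\theta$ is bounded on $L$ by Lemma \ref{le:algebraic}. By Lemma \ref{le:unbounded}, $L$ does not contain $v[G]$.
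\end{proof}

For free products this removes all the hypotheses on the factors made in \cite{MR}, apart from one necessary exception.

\begin{corollary}
\label{co:fp}
Let $G=A\ast B$ with $A,B$ non-trivial, and let $w$ be proper. The following are equivalent: $w[G]$ is rational; $w[G]$ is algebraic; $|A|=|B|=2$.
\end{corollary}

\begin{proof}
If one factor has at least three elements, apply Theorem \ref{th:A} with $C=1$. Otherwise $G=\langle t\rangle\rtimes\langle\sigma\rangle$ is infinite dihedral. For fixed $\sigma_1,\ldots,\sigma_r\in\{1,\sigma\}$ there are integers $a_i$ such that
$$w(t^{n_1}\sigma_1,\ldots,t^{n_r}\sigma_r)=t^{a_1n_1+\cdots+a_rn_r}\,w(\sigma_1,\ldots,\sigma_r)$$
for all $n_i\in\mathbb Z$. So $w[G]$ is a finite union of cosets of cyclic subgroups, and is rational.
\end{proof}

\begin{remark}
In Theorem \ref{th:A} one cannot replace context-free languages by multiple context-free ones. In any finitely generated group, $w[G]$ is the image of the language (\ref{eq:pattern}) with $U=w$. For reduced words in a free group, on the other hand, the answer depends on $w$.
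\end{remark}

\begin{theorem}
\label{th:B}
Let $F$ be a free non-abelian group of finite rank, $w$ a non-trivial word, and $R(w)$ the language of reduced words representing the elements of $w[F]$. Then $R(w)$ is context-free if and only if $e(w)=1$. Moreover, the following are equivalent:
\begin{itemize}
\item[1)] $R(w)$ is multiple context-free;
\item[2)] $w$ has finitely many Wicks forms;
\item[3)] $w$ is equivalent to one of the words
$$x_1^n,\qquad([x_1,x_2]\cdots[x_{2g-1},x_{2g}])^n,\qquad(x_1^2\cdots x_g^2)^n\qquad(n,g\ge1),$$
or to a product of copies of $x_1x_2$ and $x_2x_1$.
\end{itemize}
\end{theorem}

\begin{proof}
If $e(w)=1$ then $R(w)$ is the regular language of all reduced words. Otherwise $R(w)$ is not context-free, by Theorem \ref{th:A}.

Conditions 1)--3) depend only on the equivalence class of $w$. Lemma \ref{le:forms} shows that 3) implies 2). If 2) holds, then $R(w)$ is the set of reduced words in a finite union of languages (\ref{eq:pattern}), which gives 1).

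Assume 1). We may suppose that $w$ is a test element of $F_r$. If $r=1$, then $w$ is equivalent to some $x_1^n$ with $n\ge1$. If $r\ge2$, then $w$ lies in no proper free factor, and its models have bounded length by Lemma \ref{le:length}. Now 3) follows from Lemma \ref{le:class}.
\end{proof}

\begin{corollary}
For $n\ge3$ the language $R(x^ny^n)$ is EDT0L but not multiple context-free.
\end{corollary}

\begin{proof}
The first assertion is a case of \cite{CDE}. A non-trivial proper retract of $F_2$ is generated by one element $u$ with $e(u)=1$. The word $x^ny^n$ is not a proper power and has $e=n$, so it is a test element. It is admissible, and it contains $x^3$, which no cyclic product of copies of $xy$ and $yx$ does. By Lemma \ref{le:two} it has arbitrarily long models, and Lemma \ref{le:length} gives the second assertion.
\end{proof}

\begin{remark}
No single dimension $k$ serves for all the words in 3). Indeed, Lemma \ref{le:mult} with $U=w=x^n$ shows that $R(x^n)$ is not $k$-MCF when $2k<n$. We have not determined the least $k$ for a given word.
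\end{remark}

\end{document}
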